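\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}\newtheorem{defin}{Definition}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand\bR{\mathbb R}\newcommand\bZ{\mathbb Z}
\newcommand\bE{\mathbb E}\newcommand\bP{\mathbb P}
\newcommand\cB{\mathcal B}\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}\newcommand\cV{\mathcal V}
\newcommand\inr{\operatorname{inr}}\newcommand\sgn{\operatorname{sgn}}
\newcommand\var{\operatorname{var}}\newcommand\Id{\mathrm{Id}}

\title[Size versus time]{Size versus time in quantized feedback for multi-dimensional linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the factor $C$ by which a feedback with $N$ thresholds and $N$ input values can contract an unstable linear system in mean time $T$. When the thresholds have boundedly many directions, the optimum is $\log C\asymp\log\binom{N+T}{N}$ for every controllable system in every dimension, with or without memory. With unrestricted directions this law can fail: $O(\sqrt{\log C})$ convex cells may suffice for time $O(\log C)$, and this is optimal up to powers of $\log\log C$.
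\end{abstract}
\maketitle

\section{Introduction}

A state feedback with finitely many values cannot asymptotically stabilize an unstable linear system \cite{De90}. It can, however, move the state from a cube into a cube $C$ times smaller and keep it there. This has two costs, the size $N$ of the feedback and the mean time $T$ that it takes. The closed loop is a piecewise affine map with expanding directions, so the problem is to understand how fast such a map can concentrate Lebesgue measure, uniformly in the position of its discontinuities.

Fagnani and Zampieri settled this problem for scalar systems and memoryless feedbacks that are constant on intervals \cite{FZ03,FZ05}. There are three basic strategies. The uniform quantizer has $N\asymp C$ and bounded $T$. The logarithmic quantizer (see also \cite{EM01}) has $N\asymp T\asymp\log C$. The chaotic quantizer \cite{Fa04} has bounded $N$ and $T\asymp C$. These strategies and their nestings are essentially optimal. Some restriction on the cells is necessary, since Delvenne \cite{De06} beat the bounds with cells that are not intervals. For vector systems with one input and finite controller memory, it is shown in \cite{FZ04} that $T/\log C$ can be small only if the size of the controller is large compared with $\log C$. We refer to \cite{NFZE07} for a survey. To our knowledge the trade-off has not been determined in any dimension above one, and no bound on $T$ that detects the chaotic regime $N\ll\log C$ was available there.

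In this article we determine the order of the optimal $\log C$ for all controllable unstable systems and all large $N$ and $T$, when the thresholds have boundedly many directions. This covers rectangular quantizers and quantized measurements of finitely many fixed outputs. Our bound allows unlimited memory, and it is matched by memoryless feedbacks. We also find the dependence on the number of directions, up to logarithms and in the worst case over systems. It has an unexpected consequence. To contract one scalar plant in time $O(\log C)$ one needs of order $\log C$ cells, but three copies of the same plant, controlled jointly, need only $O(\sqrt{\log C})$.

Our main tool is a growth lemma of the kind used for hyperbolic maps with singularities \cite{Ch99,BT08,Es20}. The constants in such lemmas depend on the map. We obtain uniformity by working at many scales at once, and we count the scales that matter with an argument of Goemans \cite{Ra92,GGJ17}. The theorems are proved first, using lemmas that are collected in the last two sections.

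The following picture may be useful. A rubber sheet is stretched again and again under a fixed set of knives, and after each cut the pieces are slid around in an attempt to pile them up on one spot. At most magnifications, nearby parallel knives look like a single blade, and the stretching outruns the cutting. Progress is possible only at a few exceptional magnifications, and their number is proportional to $N$. A slightly slanted knife works like a lever: it reproduces all the exceptional magnifications at a new depth. With $N$ slopes one gets about $N^2$ of them.

\section{Setting and assumptions}

Consider the system
\begin{equation}\label{eq:sys}
x_{t+1}=Ax_t+Bu_t,\qquad x_t\in\bR^d,\quad u_t\in\bR^p,
\end{equation}
where $x_0$ is uniformly distributed on $Q=[-1,1]^d$. We assume throughout that $A$ has an eigenvalue of modulus greater than $1$. For $C\ge1$ the \emph{entrance time} and the \emph{settling time} are
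\[
\tau=\inf\{t: x_t\in C^{-1}Q\},\qquad
\bar\tau=\inf\{t: x_s\in C^{-1}Q\text{ for all }s\ge t\}.
\]

\begin{defin}
A \emph{controller of size $N$ with $D$ directions} has a set $\cU$ of at most $N$ inputs, and at most $N$ affine hyperplanes $\{\ell=c\}$ in at most $D$ parallel classes. The input $u_t\in\cU$ is an arbitrary function of $t$ and of the signs ($+$, $0$ or $-$) of $\ell(x_s)-c$ for all these hyperplanes and all $s\le t$.
\end{defin}

\begin{defin}
A \emph{quantizer of size $N$} is a family of disjoint convex polyhedra, called cells, with one input attached to each. The cells are described by fewer than $N$ linear inequalities in total, strict or not. The input $u_t$ is the one attached to the cell containing $x_t$, and is zero if there is no such cell.
\end{defin}

A quantizer of size $N$ is a memoryless controller of size $N$, and $\tau\le\bar\tau$. We prove impossibility results for controllers and $\tau$, and existence results for quantizers and $\bar\tau$. A \emph{box} is a product of bounded intervals in a specified basis. The letters $K$ and $c$ in estimates denote positive constants that depend only on $(A,B)$ and may change from line to line. The numbers $N,D,T$ are positive integers.

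\section{Statement of the main results}

\begin{thm}\label{thm:bound}
If a controller of size $N$ with $D$ directions satisfies $\bP(\tau\le T)\ge1/2$, then
\begin{enumerate}[label=(\alph*)]
\item $\log C\le K\,T\log\bigl(2D(1+N/T)\bigr)$;
\item $\log C\le K\,ND\log^3(2D)\,\log\bigl(2D(1+T/N)\bigr)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:boxes}
Suppose $(A,B)$ is controllable. There exist a basis of $\bR^d$ and $N_0$ such that for all $N,T\ge N_0$ some quantizer of size $N$, whose cells are boxes, achieves $\bE\bar\tau\le T$ with $\log C\ge c\log\binom{N+T}{N}$.
\end{thm}

\begin{cor}\label{cor:law}
Suppose $(A,B)$ is controllable and fix $D\ge d$. Let $C^*$ be the supremum of the $C$ for which a controller of size $N$ with $D$ directions achieves $\bE\tau\le T$. Define $C_*$ in the same way with quantizers and $\bar\tau$. Then, uniformly in $N,T\ge N_0$,
\[
\log C_*\asymp\log C^*\asymp\log\binom{N+T}{N}.
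\]
\end{cor}

Thus size and time are interchangeable, and memory changes $\log C$ by at most a constant factor. The next theorem shows that the product $ND$ in Theorem~\ref{thm:bound}(b) cannot be improved.

\begin{thm}\label{thm:lever}
Let $d\ge3$, $A=a\,\Id$ with $a>1$, and $B=\Id$. For all integers $1\le h\le n$ there is a quantizer of size at most $Kn$, with at most $Kh$ directions, such that for $C=2^{nh}$ every $x_0\in Q$ has $\bar\tau\le Knh$. Its trajectories stay in $3Q$.
\end{thm}

\begin{cor}\label{cor:sqrt}
For the system of Theorem~\ref{thm:lever} and every sufficiently large constant $K_1$, the least size $N$ of a quantizer with $\bE\bar\tau\le K_1\log C$ satisfies, for large $C$,
\[
c(K_1)\frac{\sqrt{\log C}}{(\log\log C)^2}\le N\le K\sqrt{\log C}.
\]
The same holds for controllers and $\tau$.
\end{cor}

\begin{rem}
We do not identify the constants in Corollary~\ref{cor:law}; in the scalar memoryless case \cite{FZ05} is more precise in this respect. Trajectories are allowed to leave $Q$, and those of Theorem~\ref{thm:boxes} may go far from it. For unrestricted directions, Theorem~\ref{thm:bound} applies to every $A$, but we prove its sharpness only for the systems of Theorem~\ref{thm:lever}.
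\end{rem}

\section{Proof of Theorem~\ref{thm:bound}}\label{sec:bound}

Choose an $A$-invariant line or plane $E$, with a Euclidean norm in which $A|_E$ multiplies distances by $\lambda>1$. For each direction of the controller fix a linear form $\ell$. Given $m\ge1$, define for $\ell|_E\ne0$ and $0\le j<m$ the finite set
\begin{equation}\label{eq:X}
X_{\ell,j}=\frac1{\|\ell\circ A^j|_E\|}\Bigl\{c-\sum_{i<j}\ell(A^iBu_i)\Bigr\}.
\end{equation}
Here $\{\ell=c\}$ runs over the hyperplanes of that direction and the $u_i$ run over $\cU$. There are at most $mD$ such sets.

For $0<r\le R$, a set $X\subset\bR$ is \emph{$(q,r,R)$-sparse} if its intersection with each half-open interval of length $R$ can be covered by at most $q$ closed intervals of length $r$. A set $\cB$ of non-negative integers is \emph{$q$-exceptional} if every $X_{\ell,j}$ is $(q,2^{-i'},2^{-i})$-sparse whenever $0\le i<i'$ and $\cB\cap[i,i')=\emptyset$.

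Suppose $q\ge2$ and there is a $q$-exceptional set with at most $G$ elements, where $G$ is an integer. Proposition~\ref{prop:scales} then gives
\begin{equation}\label{eq:main}
\bP(\tau\le T)\le\frac KC\,(T+1)\,\lambda^m\chi^{T+1}\kappa^{g}\binom{T+1+g}{g},
\end{equation}
where $g=2G+1$, $\kappa=10dmDq$ and $\chi=\max\{1,\kappa\lambda^{-m}\}$. We apply it twice.

\begin{proof}[Proof of (a)]
Take $m=1$. The sets $X_{\ell,0}$ have at most $N$ points altogether. Let $\nu(i)$ be the number of half-open dyadic intervals of length $2^{-i}$ that meet $X_{\ell,0}$, summed over $\ell$. Then $\nu$ is non-decreasing and $\nu\le N$. Hence
\[
\cB=\{i\ge0:\lfloor T\nu(i+1)/N\rfloor>\lfloor T\nu(i)/N\rfloor\}
\]
has at most $T$ elements. If $\cB\cap[i,i')=\emptyset$, then $\nu(i')-\nu(i)<N/T$. So each dyadic interval of length $2^{-i}$ contains fewer than $1+N/T$ dyadic intervals of length $2^{-i'}$ that meet a given $X_{\ell,0}$. Thus $\cB$ is $q$-exceptional with $q=2(1+N/T)$. Taking $G=T$ in \eqref{eq:main} yields $C\le K(T+1)(2\kappa)^{3T+2}$, which implies (a).
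\end{proof}

\begin{proof}[Proof of (b)]
Let $m\ge1$ be the least integer with $\lambda^m\ge20dmD$, so that $m\le K\log(2D)$. Let $\cB$ be the set of $i\ge0$ such that two points of the same $X_{\ell,j}$ are at a distance in $(2^{-i-1},2^{-i}]$. This set is $2$-exceptional, and with $q=2$ we have $\chi=1$.

A difference of two points of $X_{\ell,j}$ is an integer combination of at most $mN$ fixed numbers, with coefficients of total absolute value at most $2m$. By Lemma~\ref{lem:goemans} we may take
\[
G=\lceil 2m^2DN\log_2(6m)\rceil\le KND\log^3(2D).
\]
Since $g\ge N$, we have $\log\binom{T+1+g}{g}\le g\log\bigl(e(1+2T/N)\bigr)$. Also $\log(T+1)\le N\log(1+T/N)$ and $\log(\lambda^m\kappa)\le K\log(2D)$. Taking logarithms in \eqref{eq:main} gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:boxes} and Corollary~\ref{cor:law}}

Write $\bR^d=E^u\oplus E^c$, where $E^u$ corresponds to the eigenvalues of modulus greater than $1$ and $E^c$ to the others. Use a real Jordan basis of $A$, normalized so that the Euclidean norm $|\cdot|$ of the coordinates is at most $1$ on $Q$. Fix $m\ge2d$ such that $M=A^m$ satisfies $|My|\ge120d^4|y|$ on $E^u$.

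\begin{defin}\label{def:rule}
A \emph{staged rule} has stages $0,\dots,g-1$. Stage $i$ has a box $\Omega_i$, partitioned into boxes $P$. Each $P$ carries a vector $v(P)\in\bR^d$ and a next stage, either $i$ or $i+1$. A \emph{move} replaces $y\in P$ by $My+v(P)$ and updates the stage. Starting from any $y_0\in Q$ in stage $0$, the point must lie in $\Omega_i$ whenever the stage is $i<g$. The rule stops on reaching stage $g$, after $\nu\le\infty$ moves.
\end{defin}

By Lemma~\ref{lem:simulate}, a staged rule with $S$ boxes that can stop only in $\varepsilon Q$ gives a quantizer of size at most $KS$ with $\bar\tau\le m\nu$ for $C=1/(K\varepsilon)$. We also use
\begin{equation}\label{eq:binom}
\log\binom{N+T}{N}\asymp\min\{N,T\}\,\log\frac{2\max\{N,T\}}{\min\{N,T\}}.
\end{equation}
The two rules below are multi-dimensional versions of the nested uniform and nested chaotic strategies of \cite{FZ03,FZ05}. In both, $c_1$ is a small constant.

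\begin{proof}[Proof of Theorem~\ref{thm:boxes} for $T\le N$]
Put $\rho=2(N/T)^{1/d}$, $g=\lfloor c_1T\rfloor$ and $\Omega_i=\rho^{-i}[-1,1]^d$. Divide $\Omega_i$ into $\lceil\rho\|M\|_\infty\rceil^d$ equal boxes. On the box with centre $z$ take $v=-Mz$ and pass to the next stage. The size is at most $Kg\rho^d\le N$, the time is at most $mg\le T$, and $\log C\ge g\log\rho-K$. Now use \eqref{eq:binom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes} for $T\ge N$]
Put $\rho=2(T/N)^{1/d}$ and $g=\lfloor c_1N\rfloor$. If $E^c=\{0\}$, omit everything that concerns it.

\smallskip\noindent(1) \emph{Coordinates.}
Let $\eta=1/(8d^2\rho)$. The matrix of $M|_{E^c}$ is block upper triangular, with diagonal blocks of norm at most $1$. Multiply the basis vectors of the $k$-th block by $(c\eta)^{k-d}$, with $c$ small. This multiplies the entries above the diagonal blocks by at most $c\eta$, so now $\|M|_{E^c}\|\le1+\eta$. The class of boxes is unchanged, $|y|\le1$ still holds on $Q$, and the new basis vectors have length at most $K\rho^d$.

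\smallskip\noindent(2) \emph{The rule.}
In stage $i$ let $\delta=\rho^{-i}$ and $\xi=\delta/(2d^2\rho)$. Write $y=(y^u,y^c)$ and let $z$ be the point with coordinates in $\delta\bZ$ nearest to $y^u$, rounding ties upwards. The move is
\[
y^u\mapsto M(y^u-z),\qquad y^c\mapsto M(y^c-\xi\sgn y^c),
\]
where $\sgn$ acts on coordinates and $\sgn0=1$. We advance to stage $i+1$ if
\[
|y^u-z|_\infty\le\delta/(2\rho)\quad\text{and}\quad|y^c|_\infty\le2d\xi.
\]
Call these the $u$-test and the $c$-test.

We have $|y^c-\xi\sgn y^c|^2\le|y^c|^2-2\xi|y^c|+d\xi^2$, and the right side is at most $\max\{|y^c|-\xi/2,\,d\xi\}^2$. Since $\eta\delta=\xi/4$, a point with $|y^c|\le\delta$ is moved to one of norm at most
\begin{equation}\label{eq:centre}
\max\{|y^c|-\xi/4,\ 2d\xi\}.
\end{equation}
If the $c$-test holds, this is at most $\delta/\rho$. By induction, in stage $i$ we have $|y^c|\le\delta$ and $|y^u|_\infty\le K\delta$. So we may take $\Omega_i=K\delta[-1,1]^d$, and each stage has boundedly many boxes. The rule can stop only in $K\rho^{d-g}Q$. By \eqref{eq:centre}, the $c$-test fails at most $4\delta/\xi=8d^2\rho$ times in each stage.

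\smallskip\noindent(3) \emph{The pieces stay large.}
Condition on $y_0^c$ and on the boxes visited in the first $n$ moves. Then the stage and $y_n^c$ are determined, and $y_n^u$ is uniform on a convex set $I_n\subset E^u$. Let $V_n=\delta/\inr I_n$, where $\inr$ is the inradius and $\delta$ is the scale of the current stage. By Lemma~\ref{lem:initial}, $\bE V_0\le K$.

The next move cuts $I_n$ along the coordinate hyperplanes at levels $\delta(\bZ+\{\frac12,\pm\frac1{2\rho}\})$. This set is $(3,r,\delta)$-sparse for every $r\le\delta$. Apply Lemma~\ref{lem:growth} with $R=\delta$ and $r\to0$; its constant is at most $30d^2$. As $M$ multiplies inradii by at least $120d^4$ and $\delta$ does not increase, on $\{\nu>n\}$ we get
\begin{equation}\label{eq:drift}
\bE[V_{n+1}\mid\text{past}]\le(V_n+1)/(4d^2).
\end{equation}

\smallskip\noindent(4) \emph{A fixed fraction advances.}
As in the inducing constructions of \cite{Ch99,Es20}, we stop a definite fraction of each large piece and continue with the remainder. By Lemma~\ref{lem:convex}(a), the rounding cubes contained in $I_n$ fill at least the fraction $1-d^2V_n$ of it. In each of them the $u$-test holds on a fraction at least $\rho^{-d}$. So, when the $c$-test holds, the conditional probability of advancing is at least $\rho^{-d}(1-d^2V_n)$.

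Fix $n_1$ and put $\cT=\sum_{n<n_1}\bP(\nu>n)$ and $\cV=\sum_{n<n_1}\bE[V_n\mathbf 1_{\nu>n}]$. By \eqref{eq:drift}, $\cV\le K+(\cV+\cT)/(4d^2)$, hence $d^2\cV\le K+\cT/2$. There are at most $g$ advances, so
\[
g\ge\rho^{-d}\bigl(\cT-8d^2\rho g-d^2\cV\bigr).
\]
Letting $n_1\to\infty$ gives $\bE\nu\le Kg\rho^d$. For small $c_1$ the quantizer therefore has size at most $N$ and $\bE\bar\tau\le T$. Finally $\log C\ge(g-d)\log\rho-K$, and \eqref{eq:binom} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
Boxes have $d$ directions, so Theorem~\ref{thm:boxes} bounds $C_*\le C^*$ from below. If $\bE\tau\le T$, then $\bP(\tau\le2T)\ge1/2$. Apply Theorem~\ref{thm:bound}(a) when $T\le N$ and (b) when $T\ge N$, and compare with \eqref{eq:binom}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lever} and Corollary~\ref{cor:sqrt}}

The quantizer works in $dh$ rounds. Each round shrinks one coordinate by a factor $e^{-cn}$, using two other coordinates as scratch space. It first measures many digits of that coordinate, and then cancels them at several depths in parallel; the second idea is close to that of \cite{De06}. The point is that no step needs to know both the round and the time within the round.

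\begin{proof}[Proof of Theorem~\ref{thm:lever}]
Put $\alpha=a^2$ and fix an integer $s$ with $\alpha^{s-3d}\ge6$. Let
\[
\beta=\alpha^s,\quad b=\lceil4\beta\rceil,\quad L=sn,\quad\Gamma=\alpha^{2L+1},\quad\gamma_i=\beta^{-2L}(4b)^{-i-1}.
\]
Define a permutation $\pi$ of $\{1,\dots,L\}$ by
\[
\pi(sq+r+1)=rn+q+1\qquad(0\le r<s,\ 0\le q<n).
\]

\smallskip\noindent(1) \emph{The arithmetic of a round.}
Three real registers start at values with $|Y_0|\le1$ and $|W_0|,|Z_0|\le\gamma_L/10$. Perform the following steps $t=0,\dots,4L+1$.
\begin{itemize}[leftmargin=*]
\item Step $0$ adds $\beta^{-1}$ to $Z$.
\item For $k=1,\dots,L$, step $2k-1$ computes $e_k=\lfloor(Y-W)/Z\rfloor$. Step $2k$ adds $e_k\beta^{-k}$ to $W$ and $\beta^{-k-1}-\beta^{-k}+e_k\gamma_{\pi^{-1}(k)}$ to $Z$.
\item Step $2L+1$ is idle.
\item For $k=L+i$ with $i=1,\dots,L$, step $2k$ reads $e=e_{\pi(i)}$ from $Z$. It adds $-e\beta^{-\pi(i)}$ to $W$ and $\beta^{-k-1}-\beta^{-k}-e\gamma_i$ to $Z$, omitting $\beta^{-k-1}$ if $i=L$. Step $2k+1$ adds $-e\beta^{-\pi(i)}$ to $Y$.
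\end{itemize}
As long as all digits satisfy $|e_k|\le b$, at the start of steps $2k-1$ and $2k$ we have
\begin{equation}\label{eq:Z}
|Z-\beta^{-k}|\le2b\gamma_1\le\beta^{-k}/(8b)\qquad(1\le k\le2L).
\end{equation}
Let $R_k=Y_0-W_0-\sum_{i\le k}e_i\beta^{-i}$, so that $|R_0|\le2$. If $|R_{k-1}|\le2\beta^{1-k}$, then \eqref{eq:Z} gives $|e_k|\le b$ and
\[
|R_k|\le|R_{k-1}-e_kZ|+|e_k|\,|Z-\beta^{-k}|\le2\beta^{-k}.
\]
By induction these bounds hold for all $k\le L$. At the start of step $2k$ with $k=L+i$,
\begin{equation}\label{eq:read}
|Z-\beta^{-k}-e_{\pi(i)}\gamma_i|\le\frac{\gamma_L}{10}+\frac{b\gamma_i}{4b-1}<\frac{\gamma_i}2,
\end{equation}
so the digit can indeed be read. At the end $W=W_0$, $Z=Z_0$ and $|Y|=|R_L+W_0|\le3\beta^{-L}$. Since $b/(\beta-1)\le5$, no register ever exceeds $6$ in absolute value.

\smallskip\noindent(2) \emph{Encoding.}
Number the rounds $j=ld+\iota-1$, with $0\le l<h$ and $1\le\iota\le d$. Each step receives a \emph{message} from the preceding one. It consists of $\iota$, the kind of instruction to be performed and, where needed, the digit just computed or read, the residue $r$ of $i-1$ modulo $s$, and whether $i=L$. The kind of instruction determines the parity of $t$. Number the possible messages $\sigma=1,\dots,\Sigma$, where $\Sigma$ does not depend on $n$ or $h$.

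Let $G=3adh+3$ and $\omega=1/(G(\Sigma+1))$, and let $\mathbf v_\iota$ be the $\iota$-th unit vector. Define the \emph{anchors}
\[
p(j,\sigma)=\begin{cases}(2+\omega(G\sigma+3j))\,\mathbf v_\iota&\text{for even steps},\\(2+\omega(G\sigma+3aj))\,\mathbf v_\iota&\text{for odd steps}.\end{cases}
\]
The cubes $p(j,\sigma)+\omega Q$ are disjoint. The \emph{zone} of $\sigma$ is the convex hull of its cubes. The zones are disjoint boxes in $3Q\setminus Q$.

Put $\mu=\omega/(6\Gamma)$. Let $\Delta_0$ be the largest power of $2$ not exceeding $\Gamma^{-d}\mu\gamma_L/10$; then $\log(1/\Delta_0)\le Kn$. Put $\Delta_l=2^{-lL}\Delta_0$ and $\delta_j=\Gamma^{\iota-1}\Delta_l$.

At the start of step $t$ of round $j$, the state will be $p(j,\sigma)+a^t\zeta$, where $|\zeta|_\infty\le\delta_j$ for $t=0$. The registers are
\[
Y=\zeta_\iota/\delta_j,\qquad W=\zeta_{\iota+1}/\mu,\qquad Z=\zeta_{\iota+2}/\mu,
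\]
with indices modulo $d$. They satisfy the initial conditions of (1), and $|a^t\zeta|_\infty\le6\mu\Gamma=\omega$ throughout the round. To add $v$ to $\zeta$ and pass to the next anchor $p'$, we need the input
\begin{equation}\label{eq:input}
a^{t+1}v+p'-a\,p(j,\sigma).
\end{equation}

\smallskip\noindent(3) \emph{Even steps do not need $j$.}
In an even step, $v$ does not depend on $j$, and neither does $p'-a\,p(j,\sigma)$. For $t=0$ the cell is the whole zone. For $t=2k>0$, coordinate $\iota+2$ of the state equals $\mu\alpha^kZ$. By \eqref{eq:Z} it lies in $\mu(\alpha/\beta)^k[\frac12,\frac32]$, and these intervals are disjoint because $\beta/\alpha\ge6$. So this coordinate determines $k$. When $k>L$, it also determines the digit, through the disjoint subintervals given by \eqref{eq:read}. We take as cells the intersections of the zones with the corresponding slabs. There are at most $Kn$ of them, and each determines the input \eqref{eq:input}.

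\smallskip\noindent(4) \emph{Odd steps do not need $t$.}
Here the cube $p(j,\sigma)+\omega Q$ identifies $j$ and $\sigma$. In a measuring step $v=0$, and we divide the cube according to the conditions
\[
eZ\le Y-W<(e+1)Z,\qquad|e|\le b.
\]
These conditions are mutually exclusive and homogeneous in $\zeta$. They can therefore be tested on $x-p(j,\sigma)=a^t\zeta$ without knowing $t$. The idle step also has $v=0$. In step $t=2(L+i)+1$, with $i=sq+r+1$,
\[
a^{t+1}v=-e\,\delta_j\,\alpha^{L+i+1-s\pi(i)}\mathbf v_\iota=-e\,\delta_j\,\alpha^{L+r+2-s-srn}\mathbf v_\iota.
\]
This depends only on $j$ and the message. The last step of a round passes to the first anchor of the next round, or to $p'=0$ after the last round. The odd steps use at most $Kh$ cells, each with boundedly many faces.

\smallskip\noindent(5) \emph{Contraction.}
A round multiplies all coordinates other than the $\iota$-th by exactly $a^{4L+2}=\Gamma$. It leaves the $\iota$-th at most $3\beta^{-L}\Gamma\delta_j$ in absolute value. So the bound $|\zeta|_\infty\le\delta_j$ passes from $\iota$ to $\iota+1$. After the $d$ rounds with a given $l$, every coordinate is at most
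\[
3\beta^{-L}\Gamma^d\Delta_l\le3\alpha^{-(s-3d)L}\Delta_l\le\Delta_{l+1}
\]
in absolute value. The last round thus ends in $\Delta_hQ\subset2^{-nh}Q$.

\smallskip\noindent(6) \emph{Starting and stopping.}
A set $\delta Q$ or $\delta Q\setminus\delta'Q$ can be divided into boundedly many boxes with sides at most $\delta/a$. The input $-az$ sends the box with centre $z$ into $\frac\delta2Q$. Do this for the at most $Kn$ dyadic shells between $Q$ and $\Delta_0Q$, and for the cube $\Delta_hQ$, which becomes invariant. Do it also for $\Delta_0Q\setminus\Delta_hQ$, adding the first anchor of round $0$ to the inputs.

Every $x_0\in Q$ now settles within $Kn+dh(4L+2)\le Knh$ steps. The size is at most $Kn$. Only the cells of (4) have faces that are not parallel to coordinate hyperplanes, so there are at most $Kh$ directions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
For the upper bound take $h=n=\lceil\sqrt{\log_2C}\,\rceil$. For the lower bound we may assume $N\le\log C$. Theorem~\ref{thm:bound}(b), with $D=N$ and $T=\lceil2K_1\log C\rceil$, shows that $\log C$ is at most a constant times $N^2(\log\log C)^4$.
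\end{proof}

\section{Supplementary lemmas}

The first lemma is a version of Goemans' lemma \cite{Ra92,GGJ17} for sparse vectors, with the same proof.

\begin{lem}\label{lem:goemans}
Let $y\in\bR^n$ and $k\ge1$. The numbers $\langle v,y\rangle$, with $v\in\bZ^n$ and $|v|_1\le k$, meet at most $2n\log_2(3k)$ of the intervals $(2^{-i-1},2^{-i}]$, $i\in\bZ$.
\end{lem}

\begin{proof}
Changing signs, assume $y\ge0$. Keeping every other interval that is met, we get $v_1,\dots,v_h$ with $\langle v_i,y\rangle\ge2\langle v_{i+1},y\rangle>0$, where $2h$ is at least the number to be estimated. The polyhedron
\[
\{y'\ge0:\ \langle v_i-2v_{i+1},y'\rangle\ge0\text{ for }i<h,\ \langle v_h,y'\rangle=1\}
\]
is non-empty and contains no line, so it has a vertex $y'$. This vertex solves $n$ independent equations with integer rows of $\ell^1$-norm at most $3k$. One right-hand side is $1$ and the others are $0$. Cramer's rule gives $|y'|_\infty\le(3k)^{n-1}$. Hence $2^{h-1}\le\langle v_1,y'\rangle\le k(3k)^{n-1}$, and $2^h\le(3k)^n$.
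\end{proof}

\begin{lem}[Removing the memory]\label{lem:simulate}
Suppose $(A,B)$ is controllable, and fix $m\ge2d$ and a basis. A staged rule with $S$ boxes that can stop only in $\varepsilon Q$ yields a quantizer of size at most $KS$, whose cells are boxes, with $\bar\tau\le m\nu$ for $C=1/(K\varepsilon)$.
\end{lem}

\begin{proof}
We first build an invariant target. By pole placement there is $F$ such that $A+BF$ is nilpotent. Choose a norm in which $\|A+BF\|\le1/4$. Consider the half-open boxes of a fine grid that meet the unit ball, and give the box with centre $z$ the input $Fz$. Since
\[
Ax+BFz=(A+BF)z+A(x-z),
\]
each box is mapped into the unit ball. After rescaling we have an invariant union $H$ of boundedly many boxes, with $\varepsilon Q\subset H\subset K\varepsilon Q$.

Next, call a solution $(\phi_t)$ of \eqref{eq:sys} with $\phi_0=\phi_m=0$ an \emph{excursion}. Excursions form a vector space. We claim that some excursion has $\phi_0,\dots,\phi_{m-1}$ pairwise distinct. By controllability, some solution leaves $0$, is non-zero for exactly $k$ consecutive times with $1\le k\le d$, and then stays at $0$. By delaying it, we can place these times in any window of $k$ consecutive integers in $[1,m-1]$. Given $0\le s<t<m$, some window contains exactly one of $s,t$. Indeed, take $[t,t+k-1]$ if $t\le m-k$; otherwise take $[s-k+1,s]$ if $s\ge k$, and $[m-k,m-1]$ if $s<k$. So each equation $\phi_s=\phi_t$ defines a proper subspace, and the claim follows.

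Put $z_0=z_g=0$. Choose $z_1,\dots,z_{g-1}$ so that the sets $z_i+\Omega_i$, $1\le i<g$, are disjoint from one another and from $\Omega_0\cup H$. Let $\Omega$ be a box containing all $A^t\Omega_i$ with $t<m$. For a box $P$ of stage $i$ with next stage $i'$, choose a solution $w_t(P)$ from $w_0=z_i$ to $w_m=z_{i'}+v(P)$, with inputs $u_t(P)$. Treat the boxes $P$ one at a time, adding to each solution a large multiple of the excursion above. In this way all the boxes $w_t(P)+\Omega$, $0<t<m$, become disjoint from one another, from $H$, and from the sets $z_i+\Omega_i$.

Attach $u_0(P)$ to $(z_i+P)\setminus H$, which splits into boundedly many boxes, and attach $u_t(P)$ to $w_t(P)+\Omega$. Then $m$ steps of the quantizer send $z_i+y$, with $y\in P$, to $z_{i'}+A^my+v(P)$, unless the state is already in $H$. So the state is in $H$ from time $m\nu$ on.
\end{proof}

\section{Toolbox}

\subsection{Convex pieces}
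Let $I$ be a non-empty bounded open convex set in a Euclidean space of dimension $k$, where $1\le k\le d$. Write $|I|$ for its volume, and for $r>0$ put
\[
\partial_rI=\{x\in I:\operatorname{dist}(x,\partial I)<r\},\qquad f_r(I)=\frac1{\max\{r,\inr I\}}.
\]

\begin{lem}\label{lem:convex}
\begin{enumerate}[label=(\alph*)]
\item $r f_r(I)|I|\le|\partial_rI|\le d\,r f_r(I)|I|$.
\item Let $\varphi(s)$ be the $(k-1)$-volume of $I\cap\{\langle\mathbf n,x\rangle=s\}$, where $\mathbf n$ is a unit vector. Then $\var\varphi=2\sup\varphi\le d|I|/\inr I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varrho=\inr I$. Part (a) is clear for $r>\varrho$, so let $r\le\varrho$. The set $I\setminus\partial_rI$ contains a homothetic copy of $I$ with ratio $1-r/\varrho$, which gives the upper bound. The derivative of $r\mapsto|\partial_rI|$ is the surface area of the convex set $I\setminus\partial_rI$, which is non-increasing. So this function is concave on $[0,\varrho]$. It equals $|I|$ at $\varrho$, which gives the lower bound.

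For (b), $\varphi$ is unimodal by Brunn's theorem. Over each section, the closure of $I$ contains a double cone of total height at least $2\varrho$. Hence $|I|\ge2\varrho\sup\varphi/k$.
\end{proof}

\begin{lem}\label{lem:initial}
Let $E\ne\{0\}$ be a subspace of $\bR^d$ with a fixed Euclidean norm, and let $I_0=(\operatorname{int}Q)\cap(x_0+E)$. Then $\sup_{r>0}\bE f_r(I_0)<\infty$. In particular $\bE(1/\inr I_0)<\infty$.
\end{lem}

\begin{proof}
Given the leaf $x_0+E$, the point $x_0$ is uniform on $I_0$. By Lemma~\ref{lem:convex}(a), $r\,\bE f_r(I_0)\le\bP(x_0\in\partial_rI_0)$. On this event $x_0$ is within $O(r)$ of $\partial Q$, so the probability is $O(r)$.
\end{proof}

\subsection{Growth}
The next lemma compares the neighbourhood of new cuts with that of the old boundary, in the manner of \cite[Sublemma C.1]{BT08}. What we need in addition is the second scale $R$.

\begin{lem}[Two-scale growth lemma]\label{lem:growth}
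Let $0<r\le R$ and $J,q\ge1$. Cut $I$ into convex pieces $I'$ by at most $J$ families of parallel hyperplanes $\{\langle\mathbf n,x\rangle\in X\}$. Suppose each $\mathbf n$ is a unit vector and each $X$ is locally finite and $(q,r,R)$-sparse. Then
\[
\sum_{I'}|I'|f_r(I')\le10dJq\Bigl(|I|f_r(I)+\sum_{I'}|I'|f_R(I')\Bigr).
\]
\end{lem}

\begin{proof}
If $\inr I<r$, the left side equals $|I|f_r(I)$. So assume $\inr I\ge r$. Fix one family, with section function $\varphi$, and let $X^r$ be the open $r$-neighbourhood of $X$.

Partition $\bR$ into half-open intervals $U$ of length $R$, and let $U^*$ be the union of $U$ and its two neighbours. If $U$ meets $X$, then $U\subset X^R$. Moreover, the $r$-neighbourhood of $X\cap U$ lies in $U^*$ and has length at most $3qr$. Since $\sup_{U^*}\varphi\le R^{-1}\int_U\varphi+\var_{U^*}\varphi$, summing over these $U$ gives
\[
\frac1r\int_{X^r}\varphi\le3q\Bigl(\frac1R\int_{X^R}\varphi+3\var\varphi\Bigr).
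\]
A point of a piece $I'$ within $R$ of a cutting hyperplane lies in $\partial_RI'$. By Lemma~\ref{lem:convex}, the right side is therefore at most
\[
3dq\sum|I'|f_R(I')+9dq|I|f_r(I).
\]
Finally, each point of $\partial_rI'$ lies in $\partial_rI$ or within $r$ of a cutting hyperplane. Sum over the families and use Lemma~\ref{lem:convex}(a) for $I$ and for the pieces $I'$.
\end{proof}

\begin{prop}\label{prop:scales}
In the notation of Section~\ref{sec:bound}, if $q\ge2$ and there is a $q$-exceptional set $\cB$ with at most $G$ elements, then \eqref{eq:main} holds. The constant $K$ depends only on $A$.
\end{prop}

\begin{proof}
Put $\Lambda=\lambda^m$. We define random convex sets $I_n$, each in a translate of $E$, with the following property. Given the leaf $x_0+E$ and the pieces selected so far, all signs observed before time $mn$ are determined and $x_{mn}$ is uniform on $I_n$. Start with $I_0$ as in Lemma~\ref{lem:initial}.

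Cut $I_n$ along all the hyperplanes
\[
\ell(A^jx)=c-\sum_{i<j}\ell(A^iBu_i),\qquad\ell|_E\ne0,\quad0\le j<m,\quad u_i\in\cU.
\]
They form at most $mD$ parallel families, whose sets of levels are translates of the sets \eqref{eq:X}. Almost surely $x_{mn}$ lies in one of the open pieces, which we call $I_n'$. By induction on $j<m$, the signs and the input at time $mn+j$ are constant on $I_n'$; forms that vanish on $E$ give constant signs automatically. Thus $x_{mn}\mapsto x_{mn+m}$ is a similarity of ratio $\Lambda$ on $I_n'$. Let $I_{n+1}$ be its image. Note that
\begin{equation}\label{eq:scale}
f_{\Lambda r}(I_{n+1})=f_r(I_n')/\Lambda.
\end{equation}

List in decreasing order the number $1$, the numbers $2^{-i}$ and $2^{-i-1}$ for $i\in\cB$, and one more power of $2$ that is smaller than all of these and than $1/C$. We get $1=r_0>\dots>r_{g'}$ with $g'\le g$. For each $k\ge1$, either $r_{k-1}=2r_k$ or the corresponding range of exponents misses $\cB$. In both cases every $X_{\ell,j}$ is $(q,r_k,r_{k-1})$-sparse.

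Put $F_n(k)=\bE f_{\Lambda r_k}(I_n)$. We claim that
\begin{equation}\label{eq:rec}
F_{n+1}(k)\le\chi F_n(k)+\kappa F_{n+1}(k-1)\qquad(1\le k\le g').
\end{equation}
Condition on the past. If $\inr I_n\ge\Lambda r_k$, then $f_{r_k}(I_n)=f_{\Lambda r_k}(I_n)$. The conditional form of \eqref{eq:rec} then follows from Lemma~\ref{lem:growth} and \eqref{eq:scale}. If $\inr I_n<\Lambda r_k$, it holds because $f_{\Lambda r_k}(I_{n+1})\le1/(\Lambda r_k)=f_{\Lambda r_k}(I_n)$.

We have $F_n(0)\le1$, and $F_0(k)\le K$ by Lemma~\ref{lem:initial}. So \eqref{eq:rec} and Pascal's rule give
\[
F_n(k)\le K\chi^n\kappa^k\binom{n+k}{k}.
\]

Let $t=mn+j\le T$ with $0\le j<m$. On $I_n'$ the map $x_{mn}\mapsto x_t$ does not decrease distances. Hence the points of $I_n'$ for which $x_t\in C^{-1}Q$ form a set of diameter at most $K/C$. By Lemma~\ref{lem:convex}(b), its relative measure is at most $K/(C\inr I_n')$. It is also at most $1\le1/(Cr_{g'})$. Together with \eqref{eq:scale} this gives
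\[
\bP(x_t\in C^{-1}Q)\le\frac KC\,\bE f_{r_{g'}}(I_n')=\frac KC\,\Lambda F_{n+1}(g').
\]
Summing over $0\le t\le T$, and using $n\le T$ and $g'\le g$, we obtain \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT08} P. B\'alint and I. P. T\'oth, \emph{Exponential decay of correlations in multi-dimensional dispersing billiards}, Ann. Henri Poincar\'e \textbf{9} (2008), 1309--1369.
\bibitem{Ch99} N. Chernov, \emph{Statistical properties of piecewise smooth hyperbolic systems in high dimensions}, Discrete Contin. Dynam. Systems \textbf{5} (1999), 425--448.
\bibitem{De90} D. F. Delchamps, \emph{Stabilizing a linear system with quantized state feedback}, IEEE Trans. Automat. Control \textbf{35} (1990), 916--924.
\bibitem{De06} J.-C. Delvenne, \emph{An optimal quantized feedback strategy for scalar linear systems}, IEEE Trans. Automat. Control \textbf{51} (2006), 298--303.
\bibitem{EM01} N. Elia and S. K. Mitter, \emph{Stabilization of linear systems with limited information}, IEEE Trans. Automat. Control \textbf{46} (2001), 1384--1400.
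\bibitem{Es20} P. Eslami, \emph{Inducing schemes for multi-dimensional piecewise expanding maps}, arXiv:2002.06679.
\bibitem{Fa04} F. Fagnani, \emph{Chaotic quantized feedback stabilizers: the scalar case}, Commun. Inf. Syst. \textbf{4} (2004), 53--72.
\bibitem{FZ03} F. Fagnani and S. Zampieri, \emph{Stability analysis and synthesis for scalar linear systems with a quantized feedback}, IEEE Trans. Automat. Control \textbf{48} (2003), 1569--1584.
\bibitem{FZ04} F. Fagnani and S. Zampieri, \emph{Quantized stabilization of linear systems: complexity versus performance}, IEEE Trans. Automat. Control \textbf{49} (2004), 1534--1548.
\bibitem{FZ05} F. Fagnani and S. Zampieri, \emph{A symbolic approach to performance analysis of quantized feedback systems: the scalar case}, SIAM J. Control Optim. \textbf{44} (2005), 816--866.
\bibitem{GGJ17} M. X. Goemans, S. Gupta and P. Jaillet, \emph{Discrete Newton's algorithm for parametric submodular function minimization}, Proceedings of IPCO, 2017.
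\bibitem{NFZE07} G. N. Nair, F. Fagnani, S. Zampieri and R. J. Evans, \emph{Feedback control under data rate constraints: an overview}, Proc. IEEE \textbf{95} (2007), 108--137.
\bibitem{Ra92} T. Radzik, \emph{Newton's method for fractional combinatorial optimization}, Proceedings of the 33rd IEEE Symposium on Foundations of Computer Science, 1992.
\end{thebibliography}
\end{document}
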